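\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\br}{\boldsymbol r}
\newcommand{\dw}{\boldsymbol{dw}}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
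\allowdisplaybreaks

\title[A short proof of an exact formula]{A short proof of the exact formula for
$\U(3)$ Vafa--Witten invariants on $\IP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\U(3)$ Vafa--Witten invariants of $\IP^2$ are the Fourier coefficients of a mock
modular form of depth two. Bringmann and Nazaroglu found a Rademacher-type formula for
them, and we give a short proof of it. A Gaussian integral turns the iterated Eichler
integral into a Laplace transform with a kernel that is bounded uniformly in the cusp.
A partial fraction identity then matches this kernel with the one in the formula. The
argument also removes the logarithms from the known bound on the rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Vafa and Witten \cite{VW} predicted from $S$-duality that generating functions for Euler
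numbers of instanton moduli spaces are modular. On $\IP^2$ this is true only after
non-holomorphic terms have been added. For the gauge group $\U(2)$, the generating
functions are $3h_\alpha/\eta^6$ with $\alpha\in\{0,1\}$. Here $\eta$ is Dedekind's eta
function and
\begin{equation}\label{eq:halpha}
h_\alpha(\tau):=\sum_{n\ge0}H(4n+3\alpha)q^{n+\frac{3\alpha}4},\qquad
h_0(\tau)=-\tfrac1{12}+O(q),\qquad h_1(\tau)=O\big(q^{\frac34}\big),
\end{equation}
where $H$ is the Hurwitz class number, $\tau\in\IH$, and $q:=e^{2\pi i\tau}$. Let
$\vartheta_\ell(\tau):=\sum_{n\in\ell+\IZ}q^{n^2}$. Zagier's completion \cite{Za} of
$h_\alpha$ is the value at $\zz=\overline\tau$ of
\begin{equation}\label{eq:comp1}
\wh h_\alpha(\tau,\zz):=h_\alpha(\tau)-\frac{i}{4\sqrt2\pi}\int_{-\zz}^{i\infty}
\frac{\vartheta_{\frac\alpha2}(w)}{(-i(w+\tau))^{\frac32}}\,dw\qquad(\im(\zz)<0).
\end{equation}

For the gauge group $\U(3)$ and flux $\mu\in\IZ/3\IZ$, the generating function is
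\[
f_{3,\mu}(\tau):=\frac{h_{3,\mu}(\tau)}{\eta(\tau)^9}
=\sum_{n\ge0}\alpha_{3,\mu}(n)q^{n_\mu},\qquad
n_0:=n-\frac38,\quad n_{\pm1}:=n+\frac{31}{24},
\]
where the $h_{3,\mu}$ are the holomorphic functions on $\IH$ computed in \cite{Ma1,Ma2}.
(They are called $f_{3,\mu}$ in \cite{Ma2}.) Their expansions begin
\begin{equation}\label{eq:h3}
h_{3,0}(\tau)=\tfrac19-q+3q^2+\cdots,\qquad
h_{3,\pm1}(\tau)=3q^{\frac53}+15q^{\frac83}+\cdots.
\end{equation}
Set $\zeta_m:=e^{2\pi i/m}$ and
\begin{equation}\label{eq:comp2}
\wh h_{3,\mu}(\tau,\zz):=h_{3,\mu}(\tau)-\frac{9\sqrt3i}{2\sqrt2\pi}
\sum_{\alpha\in\{0,1\}}\int_{-\zz}^{i\infty}
\frac{\wh h_\alpha(\tau,-w)\,\vartheta_{\frac{2\mu+3\alpha}6}(3w)}
{(-i(w+\tau))^{\frac32}}\,dw.
\end{equation}
Manschot \cite{Ma2} proved that $\wh h_{3,\mu}(\tau):=\wh h_{3,\mu}(\tau,\overline\tau)$
satisfies
\begin{equation}\label{eq:ST}
\wh h_{3,\mu}(\tau+1)=\zeta_3^{-\mu^2}\,\wh h_{3,\mu}(\tau),\qquad
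\wh h_{3,\mu}\Big(-\frac1\tau\Big)=\frac{(-i\tau)^3}{\sqrt3}
\sum_{\nu\pmod3}\zeta_3^{-\mu\nu}\,\wh h_{3,\nu}(\tau).
\end{equation}
Thus $h_{3,\mu}$ is a mock modular form of depth two.

The Circle Method of Hardy and Ramanujan \cite{HR} and Rademacher \cite{Ra} turns
transformation laws into exact formulas for Fourier coefficients. Bringmann and Mahlburg
\cite{BMah} adapted it to mixed mock modular forms, and Bringmann and Manschot \cite{BMan}
obtained an exact formula for the $\U(2)$ invariants. The case of $\U(3)$ was settled by
Bringmann and Nazaroglu \cite{BN}. Most of their proof is spent on writing an iterated
Eichler integral as a two-dimensional Mordell integral, of a type introduced in \cite{BKM}
(see also \cite{Mal}), and on estimating the result. They have since expressed the
coefficients of the numerator $h_{3,\mu}$ through class numbers \cite{BN2}, but that is a
different formula, and we know of no second proof of the one in \cite{BN}. In this paper we
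give a short one.

The statement requires some notation. Bold letters denote pairs, $\dw:=dw_1dw_2$, and
$\delta_{\mathcal S}$ is $1$ if the statement $\mathcal S$ holds and $0$ otherwise. Let
\begin{gather*}
Q(\bw):=w_1^2+w_2^2+w_1w_2,\qquad P(\bw):=w_1^2+w_2^2+4w_1w_2,\\
g_c(w):=\frac{\sinh(\frac{2\pi w}3)}{\cosh(\frac{2\pi w}3)-\cos(2\pi c)},\qquad
f_c(w):=\frac{\sin(2\pi c)}{\cosh(\frac{2\pi w}3)-\cos(2\pi c)},\\
C_{k,r}(w_1,w_2):=\frac{3k}{\pi w_1}\Big(w_2+\frac{w_1}2\Big)^2
g_{\frac r{3k}}\Big(\frac{w_2+\frac{w_1}2}k\Big),
\end{gather*}
and define\footnote{Since $f_0=0$, this combines the four cases of the definition in
\cite{BN}. If $3k\mid r_2$ and $3k\nmid r_1$, then $w_1$ and $w_2$ are interchanged there,
which has no effect on the integral in Theorem \ref{thm:main}.}
\begin{multline}\label{eq:g}
g_{k,\br}(\bw):=P(\bw)\Big(g_{\frac{r_1}{3k}}\Big(\frac{w_1}k\Big)
g_{\frac{r_2}{3k}}\Big(\frac{w_2}k\Big)-f_{\frac{r_1}{3k}}\Big(\frac{w_1}k\Big)
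f_{\frac{r_2}{3k}}\Big(\frac{w_2}k\Big)\Big)\\
-\delta_{3k\mid r_1}C_{k,r_2}(w_1,w_2)-\delta_{3k\mid r_2}C_{k,r_1}(w_2,w_1).
\end{multline}
The kernels in the formula are
\[
g^*_{k,r}(w):=w\,g_{\frac r{3k}}\Big(\frac{3w}{2\sqrt2k}\Big)\big(1-w^2\big)^{\frac54},
\qquad
g^*_{k,r_1,r_2}(\bw):=g_{k,\br}\Big(\frac{3\bw}{2\sqrt2}\Big)\big(1-Q(\bw)\big)^{\frac54}.
\]
For coprime $h\in\IZ$ and $k\ge1$, choose $h'$ with $hh'\equiv-1\pmod k$. With the
multiplier $\psi_{h,k}$ from \eqref{eq:psi}, put
\[
K_k(\mu,\nu;n,r_1,r_2):=\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}
\zeta_{24k}^{-24n_\mu h-(9+8Q(\br))h'}\,\psi_{h,k}(\nu,\mu).
\]
Finally, $I_{5/2}$ is the modified Bessel function. We read
$n_\mu^{-5/4}I_{5/2}(c\sqrt{n_\mu})$ as an entire function of $n_\mu$, which gives the
formula a meaning also for $n=\mu=0$.

\begin{thm}[Bringmann--Nazaroglu]\label{thm:main}
For all $\mu\in\IZ/3\IZ$ and $n\ge0$,
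\begin{align*}
\alpha_{3,\mu}(n)&=\frac\pi{144}\Big(\frac6{n_\mu}\Big)^{\frac54}\sum_{k=1}^\infty
\frac{K_k(\mu,0;n,0,0)}k\,I_{\frac52}\bigg(\frac{\pi\sqrt{6n_\mu}}k\bigg)\\
&\quad-\frac{9\pi}{512}\Big(\frac6{n_\mu}\Big)^{\frac54}\sum_{\nu\pmod3}\sum_{k=1}^\infty
\sum_{\substack{r\pmod{3k}\\ r\equiv\nu\pmod3}}\frac{K_k(\mu,\nu;n,r,0)}{k^2}\\*
&\hspace{3.5cm}\times\int_{-1}^1g^*_{k,r}(w)\,
I_{\frac52}\bigg(\frac{\pi\sqrt{6n_\mu(1-w^2)}}k\bigg)dw\\
&\quad+\frac{3\pi}{1024}\Big(\frac6{n_\mu}\Big)^{\frac54}\sum_{\nu\pmod3}\sum_{k=1}^\infty
\sum_{\substack{r_1,r_2\pmod{3k}\\ r_1\equiv r_2+\nu\pmod3}}
\frac{K_k(\mu,\nu;n,r_1,r_2)}{k^3}\\*
&\hspace{3.5cm}\times\int_{Q(\bw)\le1}g^*_{k,r_1,r_2}(\bw)\,
I_{\frac52}\bigg(\frac{\pi\sqrt{6n_\mu(1-Q(\bw))}}k\bigg)\dw.
\end{align*}
\end{thm}

The proof also gives the rate of convergence.

\begin{cor}\label{cor:rate}
For fixed $n$, the $k$-th term of each series in Theorem \ref{thm:main} is $O(k^{-5/2})$.
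In particular, truncating at $k=N$ causes an error of $O(N^{-3/2})$.
\end{cor}

\begin{rem}
The bound in \cite[Section 7]{BN} is $O(N^{-3/2}\log(N)^2)$. Corollary \ref{cor:rate}
matches the bound quoted there for ordinary modular forms of the same weight.
\end{rem}

Our main point is that no estimate needs to involve $g_{k,\br}$. Writing each factor
$(-i(w+\tau))^{-3/2}$ as a Gaussian integral produces a different kernel, a sum of
positive rational functions weighted by roots of unity. The triangle inequality bounds it
independently of $h$ and $k$, so the case-by-case estimates of \cite[Section 5]{BN} are
not needed. The two kernels are then seen to have the same average over the automorphisms
of $Q$, up to a constant. This pointwise statement follows from a partial fraction
identity. It replaces the differential equations, regularized integrals, and case
distinctions in the proofs of \cite[Theorem 4.2 and Lemma 4.3]{BN}.

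Several ideas are borrowed. Treating $\overline\tau$ as an independent variable occurs in
\cite{BN,BN2,Ma2}. Summing the terms of an Eichler integral to a hyperbolic function
follows Zwegers \cite{Zw}, and truncating a Mordell integral to obtain a principal part
follows \cite{BMah,BMan,BN}. Averaging over the Weyl group of $A_2$ is taken from
\cite{BN}. Our identity \eqref{eq:pf} can be viewed as an algebraic counterpart of the
differential equations for generalized error functions used in \cite{ABMP,BN}. The contour
argument is a variant of Rademacher's \cite{Ra}. We use no result of \cite{BN}. Apart from
classical facts, the only inputs are \eqref{eq:ST} and the leading terms in
\eqref{eq:halpha} and \eqref{eq:h3}, which are inputs to \cite{BN} as well.

The paper is organized as follows. Section \ref{sec:mult} recalls the multipliers. In
Section \ref{sec:trans} we find the principal part of $f_{3,\mu}$ at each rational point,
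and in Section \ref{sec:kernels} we compare its kernels with those of Theorem
\ref{thm:main}. Section \ref{sec:circle} completes the proofs.

\section{Multiplier systems}\label{sec:mult}

Let $M=\pmat{a&b\\c&d}\in\SL_2(\IZ)$ with $c>0$. By \cite[Chapter 4]{Kn}, we have
$\eta(M\tau)=\psi(M)(-i(c\tau+d))^{1/2}\eta(\tau)$, where
\[
\psi(M):=\begin{cases}
\big(\frac dc\big)e^{\frac{\pi i}{12}((a+d)c-bd(c^2-1)-3c+3)}&\text{if $c$ is odd},\\[2pt]
\big(\frac cd\big)e^{\frac{\pi i}{12}(ac(1-d^2)+d(b-c+3))}&\text{if $c$ is even}.
\end{cases}
\]
The Weil representation of the lattice $A_2$ is the unitary representation
$M\mapsto(\psi_{3,M}(\mu,\nu))_{\mu,\nu\in\IZ/3\IZ}$ of $\SL_2(\IZ)$ that sends
$\pmat{1&1\\0&1}$ to $(\zeta_3^{\mu^2}\delta_{\mu=\nu})$ and $\pmat{0&-1\\1&0}$ to
$(-\frac i{\sqrt3}\zeta_3^{\mu\nu})$. For $c>0$ its entries are
\cite[Proposition 1.6]{Sh}
\[
\psi_{3,M}(\mu,\nu)=-\frac i{\sqrt3c}\sum_{j_1,j_2=0}^{c-1}
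\zeta_{3c}^{\,a\mu^2+d\nu^2-2\mu\nu+3a(j_1^2-j_1j_2+j_2^2)+3j_1(a\mu-\nu)}.
\]
According to \eqref{eq:ST}, the vector $(\wh h_{3,\mu})$ transforms in weight $3$ with the
complex conjugate representation. By unitarity, this means that
\begin{equation}\label{eq:mod}
\wh h_{3,\mu}(\tau,\zz)=(c\tau+d)^{-3}\sum_{\nu\pmod3}\psi_{3,M}(\nu,\mu)\,
\wh h_{3,\nu}(M\tau,M\zz)
\end{equation}
for $\zz=\overline\tau$. From now on we take
\begin{equation}\label{eq:psi}
M:=\begin{pmatrix}h'&-\frac{1+hh'}k\\k&-h\end{pmatrix},\qquad
\psi_{h,k}(\nu,\mu):=i\,\psi(M)^9\,\psi_{3,M}(\nu,\mu).
\end{equation}
Note that $|\psi_{h,k}(\nu,\mu)|\le1$.

\section{The behavior of the functions $f_{3,\mu}$ near rational points}\label{sec:trans}

Put $\lambda:=\frac{2\pi}3$ and
\begin{equation}\label{eq:u}
u:=\frac i{k(k\tau-h)},\qquad\text{so that}\qquad
M\tau=\frac{h'}k+iu,\qquad\re(u)=\frac{\im(\tau)}{|k\tau-h|^2}.
\end{equation}
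To $\bw\in\IR^2$ and $\bmm\in\IZ^2$ we always attach the coordinates
\[
(x,y):=\Big(w_1+\frac{w_2}2,\frac{\sqrt3}2w_2\Big),\qquad
(X,Y):=\Big(m_1+\frac{m_2}2,\frac{\sqrt3}2m_2\Big).
\]
Then $Q(\bw)=x^2+y^2$, $Q(\bmm)=X^2+Y^2$, and $dx\,dy=\frac{\sqrt3}2\dw$. Let
\[
\Lambda_\nu:=\{\bmm\in\IZ^2:m_1\equiv m_2+\nu\pmod3\},\qquad
\chi(\bmm):=\zeta_{3k}^{-h'Q(\bmm)}.
\]
For $\ell\in\frac12\IZ$ and $x,y\ne0$, our kernels are
\[
A_\ell(x):=\sum_{X\in\ell+3\IZ}e^{-\frac{2\pi ih'X^2}{3k}}\frac{x^2}{x^2+X^2},\qquad
B_\nu(\bw):=\sum_{\bmm\in\Lambda_\nu}
\frac{\chi(\bmm)\,x^2y^2}{(y^2+Y^2)(Q(\bw)+Q(\bmm))}.
\]
A term of $B_\nu$ has modulus at most $\frac{x^2}{x^2+X^2}\cdot\frac{y^2}{y^2+Y^2}$, and
comparison with an integral gives $\sum_{X\in c\IZ}\frac{x^2}{x^2+X^2}\le1+\frac{\pi|x|}c$
for $c>0$. Hence
\begin{equation}\label{eq:bound}
A_\ell(x)\ll1+|x|,\qquad B_\nu(\bw)\ll(1+|x|)(1+|y|)
\end{equation}
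with absolute constants, even if all terms are replaced by their moduli.

\begin{lem}\label{lem:trans}
For $\tau\in\IH$, we have
\begin{multline*}
f_{3,\mu}(\tau)=\frac{(ku)^{-\frac32}}{\eta(M\tau)^9}\sum_{\nu\pmod3}\psi_{h,k}(\nu,\mu)
\bigg(h_{3,\nu}(M\tau)+\frac9\pi\sum_{\alpha\in\{0,1\}}h_\alpha(M\tau)
\int_\IR A_{\nu+\frac{3\alpha}2}(x)e^{-\lambda ux^2}dx\\
+\frac9{4\pi^2}\int_{\IR^2}B_\nu(\bw)e^{-\lambda uQ(\bw)}\dw\bigg).
\end{multline*}
\end{lem}

\begin{proof}
Take the integrals in \eqref{eq:comp1} and \eqref{eq:comp2} along vertical rays. Theta
functions are bounded away from the real axis, so $\wh h_{3,\mu}(\tau,\zz)$ is holomorphic
in both variables and tends to $h_{3,\mu}(\tau)$ as $\im(\zz)\to-\infty$. Applying
$\partial_\tau^{j_1}\partial_{\overline\tau}^{j_2}$ to \eqref{eq:mod} shows that its two
sides have the same Taylor series at $(\tau,\overline\tau)$. Therefore \eqref{eq:mod} holds
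for all $\zz$ in the lower half-plane.

We choose $\zz=\frac hk-\frac i{k^2\varepsilon}$, so that $-M\zz=-\frac{h'}k+i\varepsilon$,
and substitute $w=-\frac{h'}k+it$ in the integrals. In the coordinates $(X,Y)$, the set
$\Lambda_\nu$ is the disjoint union of the sets
$(\nu+\frac{3\alpha}2+3\IZ)\times\sqrt3(\frac\alpha2+\IZ)$ for $\alpha\in\{0,1\}$.
Inserting the theta series, we find that $\wh h_{3,\nu}(M\tau,M\zz)$ equals
\begin{multline}\label{eq:eps}
h_{3,\nu}(M\tau)+\frac{9\sqrt3}{2\sqrt2\pi}\sum_{\alpha\in\{0,1\}}h_\alpha(M\tau)
\int_\varepsilon^\infty\sum_{X\in\nu+\frac{3\alpha}2+3\IZ}e^{-\frac{2\pi ih'X^2}{3k}}
\frac{e^{-\lambda X^2t}}{(t+u)^{\frac32}}\,dt\\
+\frac{9\sqrt3}{16\pi^2}\int_\varepsilon^\infty\int_{t_1}^\infty\sum_{\bmm\in\Lambda_\nu}
\frac{\chi(\bmm)\,e^{-\lambda(X^2t_1+Y^2t_2)}}{(t_1+u)^{\frac32}(t_2+u)^{\frac32}}
\,dt_2\,dt_1.
\end{multline}
To evaluate this at $\varepsilon=0$, use
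\[
(t+u)^{-\frac32}=\sqrt{\frac83}\,\lambda\int_\IR x^2e^{-\lambda(t+u)x^2}dx,
\]
with the variable $x$ for $t$ and $t_1$ and the variable $y$ for $t_2$. The integrals over
$t$, $t_1$, and $t_2$ become
\begin{align*}
\lambda\int_0^\infty e^{-\lambda(x^2+X^2)t}dt&=\frac1{x^2+X^2},\\
\lambda^2\int_0^\infty\int_{t_1}^\infty
e^{-\lambda(x^2+X^2)t_1-\lambda(y^2+Y^2)t_2}dt_2\,dt_1
&=\frac1{(y^2+Y^2)(Q(\bw)+Q(\bmm))}.
\end{align*}
This turns \eqref{eq:eps} into the expression in large parentheses in the lemma. By
\eqref{eq:bound}, the same computation with absolute values has a finite result, which
justifies both the interchanges and the passage to the limit $\varepsilon\to0^+$. The
left-hand side of \eqref{eq:mod} tends to $h_{3,\mu}(\tau)$. It remains to divide by
$\eta(\tau)^9$ and to note that
$(k\tau-h)^{-3}\eta(\tau)^{-9}=i\psi(M)^9(ku)^{-3/2}\eta(M\tau)^{-9}$.
\end{proof}

We keep only the exponentials that do not decay as $\re(u)\to\infty$, and define the
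\emph{principal part}
\begin{multline}\label{eq:principal}
\mathcal P_{h,k}(\tau):=(ku)^{-\frac32}\zeta_{8k}^{-3h'}\sum_{\nu\pmod3}\psi_{h,k}(\nu,\mu)
\bigg(\frac{\delta_{\nu=0}}9e^{\frac98\lambda u}
-\frac3{4\pi}\int_{x^2\le\frac98}A_\nu(x)e^{\lambda u(\frac98-x^2)}dx\\
+\frac9{4\pi^2}\int_{Q(\bw)\le\frac98}B_\nu(\bw)e^{\lambda u(\frac98-Q(\bw))}\dw\bigg).
\end{multline}
It is holomorphic on $\IH$.

\begin{lem}\label{lem:principal}
With absolute implied constants, we have
\begin{align*}
f_{3,\mu}(\tau)-\mathcal P_{h,k}(\tau)&\ll|k\tau-h|^{\frac32}
&&\text{if }\re(u)\ge\tfrac12,\\
\mathcal P_{h,k}(\tau)&\ll|k\tau-h|^{\frac32}&&\text{if }0<\re(u)\le1.
\end{align*}
\end{lem}

\begin{proof}
Since $|ku|^{-1}=|k\tau-h|$, the second bound follows from \eqref{eq:bound}. Suppose that
$\re(u)\ge\frac12$, and put
$E:=e^{-\frac{3\pi i}4M\tau}=\zeta_{8k}^{-3h'}e^{\frac98\lambda u}$. By \eqref{eq:halpha}
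and \eqref{eq:h3},
\[
\frac{h_{3,\nu}(M\tau)}{\eta(M\tau)^9}=\frac{\delta_{\nu=0}}9E+O(1),\qquad
\frac{h_\alpha(M\tau)}{\eta(M\tau)^9}=-\frac{\delta_{\alpha=0}}{12}E+O(1),\qquad
\frac1{\eta(M\tau)^9}=E+O(1).
\]
Insert these into Lemma \ref{lem:trans}. The integrals there are $O(1)$ by
\eqref{eq:bound}, so the error terms contribute $O(|ku|^{-3/2})$. So do the ranges
$x^2>\frac98$ and $Q(\bw)>\frac98$ in the main terms, because
$|Ee^{-\lambda us}|\le e^{\frac\lambda2(\frac98-s)}$ for $s\ge\frac98$. What is left is
\eqref{eq:principal}.
\end{proof}

\section{Mordell kernels}\label{sec:kernels}

In this section we relate $A_\nu$ and $B_\nu$ to the functions in Theorem \ref{thm:main}.
For $w\in\IR\setminus\{0\}$, the partial fraction expansion of the hyperbolic cotangent
reads
\begin{equation}\label{eq:coth}
\frac{3k}\pi\lim_{L\to\infty}\sum_{\substack{|m|\le L\\ m\equiv r\pmod{3k}}}\frac1{w-im}
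=\coth\Big(\frac{\pi(w-ir)}{3k}\Big)
=g_{\frac r{3k}}\Big(\frac wk\Big)+if_{\frac r{3k}}\Big(\frac wk\Big).
\end{equation}

\subsection{The one-dimensional case}
Sorting the terms of $A_\nu$ modulo $3k$ and taking real parts in \eqref{eq:coth} gives
\begin{equation}\label{eq:A}
A_\nu(x)=\frac\pi{3k}\sum_{\substack{r\pmod{3k}\\ r\equiv\nu\pmod3}}
\zeta_{3k}^{-h'r^2}\,x\,g_{\frac r{3k}}\Big(\frac xk\Big).
\end{equation}

\subsection{The two-dimensional case}
Let $G\subset\mathrm{GL}_2(\IZ)$ be the group of the twelve automorphisms of $Q$. In the
coordinates $(x,y)$ it is the symmetry group of a regular hexagon. It contains
$w_1\leftrightarrow w_2$, the reflections $x\mapsto-x$ and $y\mapsto-y$, and the rotation
by $\frac{2\pi}3$. For $\bw$ outside the six reflection axes, put
\[
\av F(\bw):=\frac1{12}\sum_{\sigma\in G}F(\sigma\bw).
\]
Functions of $Q(\bw)$ can be pulled out of the average, and a function that changes sign
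under some element of $G$ has average zero. Moreover $\av{x^2-y^2}=0$, because the rotation
multiplies $(x+iy)^2$ by $\zeta_3^2$.

\begin{lem}\label{lem:B}
Outside the reflection axes, we have
\[
\av{B_\nu}=\frac{\pi^2}{54k^2}\sum_{\br\in\Lambda_\nu/3k\IZ^2}\chi(\br)\av{g_{k,\br}}.
\]
\end{lem}

\begin{proof}
The function $C_{k,r}(w_2,w_1)=\frac{3k}{\pi w_2}x^2g_{r/3k}(\frac xk)$ is odd in $y$.
Hence it has average zero, and so does $C_{k,r}(w_1,w_2)$. Next multiply $P$ by the two
copies of \eqref{eq:coth} belonging to $(w_1,r_1)$ and $(w_2,r_2)$. The real part of the
product is the first term of \eqref{eq:g}. The imaginary part is odd under
$\bw\mapsto-\bw$, since $g_c$ is odd and $f_c$ is even. With $v_j:=w_j+im_j$ and
$\Lambda_\nu(L):=\Lambda_\nu\cap[-L,L]^2$, we therefore have
\begin{equation}\label{eq:box}
\sum_{\br\in\Lambda_\nu/3k\IZ^2}\chi(\br)\av{g_{k,\br}}
=\frac{9k^2}{\pi^2}\lim_{L\to\infty}\sum_{\bmm\in\Lambda_\nu(L)}\chi(\bmm)
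\av{\frac P{\overline v_1\overline v_2}},
\end{equation}
where the average acts on $\bw$ only.

Let $D:=Q(\bw)+Q(\bmm)$. Then
$D=\overline v_1(v_1+\frac{v_2}2)+\overline v_2(v_2+\frac{v_1}2)$, and so
\begin{equation}\label{eq:pf}
\frac P{\overline v_1\overline v_2}
=\frac PD\cdot\frac{v_1+\frac{v_2}2}{\overline v_2}
+\frac PD\cdot\frac{v_2+\frac{v_1}2}{\overline v_1}.
\end{equation}
The element $(w_1,w_2)\mapsto(-w_2,-w_1)$ of $G$ preserves $P$, $\chi$, and
$\Lambda_\nu(L)$. Applied to both $\bw$ and $\bmm$, it exchanges the two terms on the right
of \eqref{eq:pf}, which thus contribute equally to the finite sum in \eqref{eq:box}. Now
\[
P=x^2-y^2+2\sqrt3xy,\qquad v_1+\frac{v_2}2=x+iX,\qquad
\overline v_2=\frac2{\sqrt3}(y-iY),
\]
so twice the first term is
\[
\frac{\sqrt3\,(x^2-y^2+2\sqrt3xy)(x+iX)(y+iY)}{(y^2+Y^2)D}.
\]
We discard the monomials of the numerator that are odd in $x$ or in $y$, and obtain the
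average
\[
6\av{\frac{x^2y^2}{(y^2+Y^2)D}}-\sqrt3\,R(\bmm),\qquad\text{where}\quad
R(\bmm):=\av{\frac{XY(x^2-y^2)}{(y^2+Y^2)D}}.
\]
The first part contributes $\frac{54k^2}{\pi^2}\av{B_\nu}$ to \eqref{eq:box}.

It remains to show that $\sum_{\bmm\in\Lambda_\nu(L)}\chi(\bmm)R(\bmm)\to0$ for fixed
$\bw$. If $m_2=0$, then $R(\bmm)=0$. Otherwise we subtract $\frac X{YD}\av{x^2-y^2}=0$ and
get
\[
R(\bmm)=-\frac X{YD}\av{\frac{y^2(x^2-y^2)}{y^2+Y^2}}
\ll_{\bw}\frac1{|m_2|^3\sqrt{Q(\bmm)}}.
\]
The reflection $Y\mapsto-Y$, that is $\bmm\mapsto(m_1+m_2,-m_2)$, preserves $\Lambda_\nu$,
$\chi$, and the hexagon $|m_1|,|m_2|,|m_1+m_2|\le L$. It changes the sign of $R$, so the
terms in the hexagon cancel. The other terms have $|m_1|\le L<|m_1+m_2|$. For each $m_2$
there are at most $|m_2|$ of them, and they satisfy
$Q(\bmm)\ge\frac34(m_1+m_2)^2>\frac34L^2$. Their sum is
$\ll_{\bw}L^{-1}\sum_{m_2\ne0}m_2^{-2}$, which tends to zero.
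\end{proof}

Before integrating this identity, we check that $g_{k,\br}$ extends continuously to
$\IR^2$. The functions $f_c$ and $g_{r/3k}(\frac wk)-\delta_{3k\mid r}\frac{3k}{\pi w}$
extend smoothly to $\IR$. Hence so do $wg_{r/3k}(\frac wk)$ and
$\gamma_r(w):=w^2g_{r/3k}(\frac wk)$. Up to a continuous function, \eqref{eq:g} is thus the
sum of
\[
\delta_{3k\mid r_1}\frac{3k}{\pi w_1}
\Big(\gamma_{r_2}(w_2)-\gamma_{r_2}\Big(w_2+\frac{w_1}2\Big)\Big)
\]
and the same expression with the indices exchanged. These difference quotients are
continuous. Since $G$ preserves $Q$ and $\dw$, Lemma \ref{lem:B} now gives, for every
continuous function $\phi$,
\begin{equation}\label{eq:B}
\int_{Q(\bw)\le\frac98}B_\nu(\bw)\phi(Q(\bw))\,\dw
=\frac{\pi^2}{54k^2}\sum_{\br\in\Lambda_\nu/3k\IZ^2}\chi(\br)
\int_{Q(\bw)\le\frac98}g_{k,\br}(\bw)\phi(Q(\bw))\,\dw.
\end{equation}

\section{The Circle Method and the proof of Theorem \ref{thm:main} and Corollary
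\ref{cor:rate}}\label{sec:circle}

In this section $h$ and $k$ are always coprime, and implied constants may depend on $n$.
In particular, $q^{-n_\mu}\ll1$ for $\im(\tau)\le1$.

\subsection{Reduction to principal parts}
By \eqref{eq:u}, the condition $\re(u)>1$ describes the Ford disc
$\mathcal D_{h,k}:=\{\tau:|k\tau-h|^2<\im(\tau)\}$, which has diameter $k^{-2}$ and touches
$\IR$ at $\frac hk$. These discs are pairwise disjoint \cite[Chapter 5]{Ap}. Let $N\ge2$ be
an integer. The line $\im(\tau)=N^{-2}$ meets $\mathcal D_{h,k}$ exactly if $k<N$, and then
in a chord centered above $\frac hk$. Let $J$ be the segment of length one on this line
that runs to the right from the left end of the chord of $\mathcal D_{0,1}$. It contains
the chords with $0\le h<k<N$ and meets no others. We have
\[
\alpha_{3,\mu}(n)=\int_Jf_{3,\mu}(\tau)q^{-n_\mu}d\tau.
\]

Suppose that $\tau\in J$ lies on no chord. Dirichlet's approximation theorem gives $h$ and
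$k\le N$ with $|k\re(\tau)-h|\le N^{-1}$, so that $|k\tau-h|^2\le2N^{-2}$. As
$\tau\notin\mathcal D_{h,k}$, we get $\frac12\le\re(u)\le1$, and Lemma \ref{lem:principal}
yields $f_{3,\mu}(\tau)\ll N^{-3/2}$.

On the chord of $\mathcal D_{h,k}$ we have $|k\tau-h|<N^{-1}$, so
$f_{3,\mu}=\mathcal P_{h,k}+O(N^{-3/2})$ by the same lemma. By Cauchy's theorem, we may
integrate $\mathcal P_{h,k}(\tau)q^{-n_\mu}$ over the arc of $\partial\mathcal D_{h,k}$
above the chord instead. We then add the arc below the chord. On it $\re(u)=1$ and
$|k\tau-h|\le N^{-1}$, so the integrand is $O(N^{-3/2})$. Each half of this arc is at most a
semicircle and has endpoints at distance $\frac1{kN}$. The added arcs therefore have total
length at most $\sum_{k<N}k\cdot\frac\pi{kN}<\pi$. Altogether, with the circles oriented
clockwise,
\begin{equation}\label{eq:circle}
\alpha_{3,\mu}(n)=\sum_{0\le h<k<N}\int_{\partial\mathcal D_{h,k}}
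\mathcal P_{h,k}(\tau)q^{-n_\mu}d\tau+O\big(N^{-\frac32}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rate}}
On $\partial\mathcal D_{h,k}$ we have $\tau=\frac hk+\frac i{k^2u}$, where $u$ runs from
$1-i\infty$ to $1+i\infty$. Recall that
$\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}u^{-\beta}e^{cu}du=c^{\beta-1}/\Gamma(\beta)$
for $c\ge0$ and $\beta>1$. For $0\le s\le1$, termwise integration gives
\begin{align}
e^{\frac{2\pi in_\mu h}k}\int_{\partial\mathcal D_{h,k}}
(ku)^{-\frac32}e^{\frac98\lambda su}q^{-n_\mu}d\tau
&=\frac1{ik^{\frac72}}\int_{1-i\infty}^{1+i\infty}
u^{-\frac72}e^{\frac{3\pi su}4+\frac{2\pi n_\mu}{k^2u}}du\notag\\
&=\frac{2\pi}{k^{\frac72}}\sum_{j\ge0}
\frac{\big(\frac{3\pi s}4\big)^{j+\frac52}\big(\frac{2\pi n_\mu}{k^2}\big)^j}
{j!\,\Gamma(j+\frac72)}\notag\\
&=\frac\pi{16k}\Big(\frac6{n_\mu}\Big)^{\frac54}s^{\frac54}
I_{\frac52}\bigg(\frac{\pi\sqrt{6n_\mu s}}k\bigg).\label{eq:bessel}
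\end{align}
This holds for either sign of $n_\mu$, and it is $O(k^{-7/2})$ uniformly in $s$.

Insert \eqref{eq:principal} into \eqref{eq:circle}. All integrands are bounded and all
domains have finite measure, so we may integrate over $\tau$ first. This is done by
\eqref{eq:bessel}, with $s=1$, $s=1-\frac89x^2$, and $s=1-\frac89Q(\bw)$, respectively.
By \eqref{eq:bound}, each of the three resulting terms is $O(k^{-7/2})$ for every $h$ and
$\nu$, and hence $O(k^{-5/2})$ after summation over $h$. We can thus let $N\to\infty$
separately for each term and each $\nu$.

Finally, apply \eqref{eq:A} and \eqref{eq:B}, and substitute $x=\frac{3w}{2\sqrt2}$ and
$\bw\mapsto\frac{3\bw}{2\sqrt2}$. Both $x\,dx$ and $\dw$ acquire a factor $\frac98$, and
$s$ becomes $1-w^2$ and $1-Q(\bw)$, respectively. Together with the factor $s^{5/4}$, this
produces $g^*_{k,r}$ and $g^*_{k,r_1,r_2}$. The sums over $h$ are
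\[
\sum_{0\le h<k}e^{-\frac{2\pi in_\mu h}k}\,\zeta_{8k}^{-3h'}\,\zeta_{3k}^{-h'Q(\br)}\,
\psi_{h,k}(\nu,\mu)=K_k(\mu,\nu;n,r_1,r_2),
\]
where $\br=(0,0)$ in the first term and $\br=(r,0)$ in the second. Apart from
$(6/n_\mu)^{5/4}$, the three constants are
\[
\frac19\cdot\frac\pi{16k}=\frac\pi{144k},\qquad
-\frac3{4\pi}\cdot\frac\pi{3k}\cdot\frac98\cdot\frac\pi{16k}=-\frac{9\pi}{512k^2},\qquad
\frac9{4\pi^2}\cdot\frac{\pi^2}{54k^2}\cdot\frac98\cdot\frac\pi{16k}=\frac{3\pi}{1024k^3}.
\]
This is the formula of Theorem \ref{thm:main}. We have seen that its $k$-th terms are
$O(k^{-5/2})$, which is Corollary \ref{cor:rate}.\qed

\end{document}
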